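\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\half}{\frac12}

\title{Symplectic Friezes and Symmetric Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morier-Genoud proved that tame symplectic $2$-friezes are periodic and invariant under a glide reflection. We give a short self-contained proof, consisting of one application of Cramer's rule and one transposition. The same matrix identity yields her correspondences between these friezes, $\SL$-friezes, symmetric difference equations and Legendrian polygons.
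\end{abstract}

\section{Introduction}

Coxeter \cite{Cox} discovered that the local rule defining his frieze patterns forces a global symmetry, a glide reflection. Tame $\SL_k$-friezes \cite{BeRe,MGOST} are still periodic, but for $k\ge3$ they usually lose this symmetry. Morier-Genoud \cite{MG} introduced symplectic $2$-friezes and showed that the tame ones have it. She also identified them with symmetric difference equations of order four, and with the Legendrian polygons of Conley and Ovsienko \cite{CoOv}.

The proof in \cite{MG} rests on the theory of $\SL$-friezes developed in \cite{MGOST}. The glide symmetry is obtained from the correspondence with superperiodic equations, the dual equation, and a formula for the projective dual frieze. The other statements use, in addition, three determinantal formulas and the Gale duality. A second route to periodicity, indicated in \cite[Section~6]{MG}, goes through cluster algebras and Keller's theorem \cite{Kel}.

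Our proof needs none of these results. Put the black entries of a frieze of width $n-5$ in a $\Z\times\Z$ matrix $G$, and let $P$ be the shift by $n$. Cramer's rule gives a \emph{symmetric} matrix $L$ such that
\begin{equation}\label{key}
GL=I+P.
\end{equation}
Hence $GLG\T=G\T+PG\T$ is symmetric. Its lower triangular part is $G\T$ and its upper triangular part is $PG\T$. Therefore $G=PG\T$, and this is the glide symmetry.

The ingredients have a history. Linear recurrences along the diagonals of a frieze are used in \cite{CoCo,BeRe,MGOST}. Krichever \cite[Section~1]{Kri} characterized superperiodic operators, among the periodic ones, by a factorization like \eqref{key}, and related the two factors to the Gale duality. Docampo and Muller \cite[Section~1]{DoMu} treat friezes as $\Z\times\Z$ matrices and form a dual frieze from the same minors that give our $L$. The contribution of this note is to read \eqref{key}, with $L$ symmetric, directly from the definition, before any periodicity is known, and then to conclude by transposition. The last step is a discrete form of the classical reciprocity of Green's functions of a self-adjoint operator.

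Section~\ref{main} contains the definitions and statements, and Section~\ref{example} an example.

In Section~\ref{proofs} we prove the glide symmetry, entirely within Section~\ref{glideproof}. We then derive the correspondences with difference equations and $\SL$-friezes.

Section~\ref{legendre} treats Legendrian polygons, and Section~\ref{further} comments on the scope of the argument. Appendix~\ref{app} records two elementary identities, which are needed only for the correspondences.

\section{Main results}\label{main}

The four theorems below are Theorems 2.1, 2.2, 2.3 and 2.7 of \cite{MG}. We fix $w\ge0$ and put $n=w+5$. Entries lie in an arbitrary field $K$, and they are allowed to vanish.

\subsection{Symplectic 2-friezes and their symmetry}

A \emph{symplectic $2$-frieze} of width $w$ is a family $(g_{i,j})$ with $2\le j-i\le n-2$. The indices are both integers for \emph{black} entries, and both in $\half+\Z$ for \emph{white} entries. One requires $g_{i,j}=1$ for $j-i=2$ and for $j-i=n-2$, and
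\begin{equation}\label{rule}
g_{i-\half,j-\half}\,g_{i+\half,j+\half}-g_{i-\half,j+\half}\,g_{i+\half,j-\half}=
\begin{cases}
g_{i,j}&\text{if $g_{i,j}$ is white},\\
g_{i,j}^2&\text{if $g_{i,j}$ is black}.
\end{cases}
\end{equation}
Entries out of range count as $0$. The entry $g_{i,j}$, which is $d_{i+3,j}$ in \cite{MG}, is drawn at the point $(x,y)=(i+j,j-i)$. The \emph{black matrix} of the frieze is $G=(g_{i,j})_{i,j\in\Z}$. The white entries are its adjacent $2\times2$ minors, so $G$ determines the frieze.

A $\Z\times\Z$ matrix $A$ is \emph{supported in $[p,q]$} if $A_{i,j}=0$ unless $p\le j-i\le q$. It has \emph{type $[p,q]$} if moreover $A_{i,j}=1$ for $j-i=p$ and for $j-i=q$. Products of such band matrices involve only finite sums. The black matrix has type $[2,n-2]$.

\begin{defn}\label{tame}
A \emph{tame $\SL_k$-frieze} of width $q-p-1\ge0$ is a matrix of type $[p,q]$ whose adjacent minors contained in the strip $p-k<j-i<q+k$ equal $1$ in order $k$ and $0$ in order $k+1$. (The choice of $p$ only fixes the labelling.)

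A symplectic $2$-frieze is \emph{tame} if $G$ is a tame $\SL_4$-frieze and every adjacent $3\times3$ minor in the same strip, $-2<j-i<n+2$, equals its central entry.
\end{defn}

In \cite{MG} these conditions are stated for the antiperiodic extension of the strip to the whole plane. We assume them only in the strip. Section~\ref{converse} shows that they then hold everywhere.

\begin{thm}\label{glide}
Every tame symplectic $2$-frieze of width $w$ satisfies $g_{i,j}=g_{j,i+n}$. Thus it is invariant under the glide reflection $(x,y)\mapsto(x+n,n-y)$ along its median line, and it is $2(w+5)$-periodic.
\end{thm}

\begin{thm}\label{sl}
Tame symplectic $2$-friezes of width $w$ are in bijection with each of the following:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] tame $\SL_4$-friezes of width $w$ whose adjacent $3\times3$ minors equal their central entries;
\item[$(2)$] tame $\SL_4$-friezes of width $w$ having the above glide symmetry;
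\item[$(3)$] tame $\SL_{w+1}$-friezes of width $3$ that are symmetric about their middle row.
\end{enumerate}
\end{thm}

The proofs are in Sections~\ref{glideproof} and~\ref{slproof}, respectively.

\subsection{Difference equations}

Consider the equation
\begin{equation}\label{rec}
V_i=a_iV_{i-1}-b_iV_{i-2}+a_{i-1}V_{i-3}-V_{i-4},\qquad i\in\Z.
\end{equation}
It is \emph{$n$-superperiodic} if its coefficients are $n$-periodic and every solution satisfies $V_{i+n}=-V_i$. We denote the entries in the first row of a frieze by
\begin{equation}\label{ab}
a_i=g_{i-3,i},\qquad b_i=g_{i-\frac72,i-\half}.
\end{equation}

\begin{thm}\label{eq}
Formula \eqref{ab} defines a bijection from tame symplectic $2$-friezes of width $n-5$ to $n$-superperiodic equations \eqref{rec}.
\end{thm}

This is proved in Section~\ref{eqproof}.

\subsection{Legendrian polygons}

Let $\omega$ be the standard symplectic form on $K^4$: its nonzero values $\omega(e_r,e_s)$ with $r<s$ are $\omega(e_1,e_3)=\omega(e_2,e_4)=1$. A \emph{generic Legendrian $n$-gon} is an $n$-periodic sequence $(v_i)$ in $\CP^3$ such that each line $v_i$ is $\omega$-orthogonal to $v_{i+1}$ but not to $v_{i+2}$.

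\begin{thm}\label{gon}
For odd $n\ge5$, the variety of complex tame symplectic $2$-friezes of width $n-5$ is isomorphic to the space of generic Legendrian $n$-gons modulo $\mathrm{P}\Sp_4$.
\end{thm}

This is proved in Section~\ref{legendre}.

\section{An example}\label{example}

The following frieze of width $2$ is taken from \cite[Section~3]{MG}. One period is shown, with the black entries in bold.
\[
\begin{array}{*{14}{c}}
1&\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1\\
\mathbf6&14&\mathbf3&1&\mathbf1&2&\mathbf3&6&\mathbf4&5&\mathbf2&1&\mathbf1&3\\
6&\mathbf4&5&\mathbf2&1&\mathbf1&3&\mathbf6&14&\mathbf3&1&\mathbf1&2&\mathbf3\\
\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1&1&\mathbf1&1
\end{array}
\]
Label the first nontrivial row $a_0,b_1,a_1,b_2,\dots$. The columns $-2,\dots,2$ of $G$ vanish outside the rows $-7,\dots,0$. Multiplying them by $(1,-a_1,b_2,-a_2,1)\T$ gives
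\[
\begin{pmatrix}
1&0&0&0&0\\
3&1&0&0&0\\
2&1&1&0&0\\
1&1&3&1&0\\
0&1&6&4&1\\
0&0&1&3&2\\
0&0&0&1&1\\
0&0&0&0&1
\end{pmatrix}
\begin{pmatrix}1\\-3\\1\\-1\\1\end{pmatrix}
=
\begin{pmatrix}1\\0\\0\\0\\0\\0\\0\\1\end{pmatrix}.
\]
This is column $0$ of the identity \eqref{key}.

\section{Friezes, band matrices and difference equations}\label{proofs}

Let $P$ be the matrix with $P_{i,i+n}=1$ and all other entries zero. Then $P\T=P^{-1}$, and $(PA\T)_{i,j}=A_{j,i+n}$ for every matrix $A$.

Given sequences $a$ and $b$, let $L(a,b)$ be the matrix of type $[-2,2]$ whose $j$th column, in the rows $j-2,\dots,j+2$, is
\[
\ell_j=(1,\,-a_{j+1},\,b_{j+2},\,-a_{j+2},\,1)\T.
\]
It is symmetric, because its entries at $(j+1,j)$ and $(j,j+1)$ both equal $-a_{j+2}$.

\subsection{Proof of Theorem \ref{glide}}\label{glideproof}

\begin{lem}\label{cramer}
The black matrix of a tame symplectic $2$-frieze satisfies $GL=I+P$, where $L=L(a,b)$ and $a,b$ are given by \eqref{ab}.
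\end{lem}

\begin{proof}
Fix $j$ and put $r_i=(G_{i,j-2},\dots,G_{i,j+2})$, so that $(GL)_{i,j}=r_i\ell_j$. We have $r_j=(0,0,0,0,1)$ and $r_{j-n}=(1,0,0,0,0)$, while $r_i=0$ for $i>j$ and for $i<j-n$. It remains to show that $r_i\ell_j=0$ for $j-n<i<j$.

These rows $r_i$ lie in the strip of Definition~\ref{tame}. Any four consecutive ones are therefore independent, and any five consecutive ones are dependent. So they all lie in the span of the last four,
\[
\begin{pmatrix}r_{j-4}\\r_{j-3}\\r_{j-2}\\r_{j-1}\end{pmatrix}=
\begin{pmatrix}
1&*&*&*&*\\
0&1&*&*&*\\
0&0&1&a_{j+1}&*\\
0&0&0&1&a_{j+2}
\end{pmatrix}.
\]
Delete each of the five columns in turn. By the triangular shape, the resulting determinants are the minors of orders $4,3,2,1,0$ in the lower right corner. They equal
\[
1,\quad a_{j+1},\quad b_{j+2},\quad a_{j+2},\quad 1,
\]
the first two by tameness and the third by \eqref{rule}. Thus $\ell_j$ is the vector of signed maximal minors. By Cramer's rule it annihilates the four rows, and hence their span.
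\end{proof}

\begin{lem}\label{transpose}
Let $G$ be supported in $[1,n-1]$. If $GL=I+P$ for a symmetric band matrix $L$, then $G=PG\T$.
\end{lem}

\begin{proof}
The matrix $GLG\T=G\T+PG\T$ is symmetric. The first summand is strictly lower triangular and the second is strictly upper triangular, so each is the transpose of the other.
\end{proof}

The two lemmas give $g_{i,j}=g_{j,i+n}$ for the black entries. The same relation follows for the white entries, since they are $2\times2$ minors of $G$ and transposition preserves determinants. Applying the glide reflection twice gives the translation $(x,y)\mapsto(x+2n,y)$. Theorem~\ref{glide} is proved.\qed

\subsection{Recovering the frieze from the identity}\label{converse}

We first note that the white entries impose no further condition. Let $G$ be a tame $\SL_4$-frieze of type $[2,n-2]$ whose adjacent $3\times3$ minors equal their central entries. Define the white entries as its adjacent $2\times2$ minors. They equal $1$ on the two boundary rows, and the black case of \eqref{rule} is the identity \eqref{dj}. So $G$ is the black matrix of a unique tame symplectic $2$-frieze. This is Theorem~\ref{sl}(1).

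For any $G$ of type $[2,n-2]$, define its \emph{antiperiodic extension}
\[
X=\sum_{m\in\Z}(-P)^mG.
\]
The summands have disjoint supports. We have $X_{i+n,j}=-X_{i,j}$, and $X$ agrees with $G$ in the strip $-2<j-i<n+2$.

\begin{prop}\label{tfae}
For $G$ of type $[2,n-2]$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $G$ is the black matrix of a tame symplectic $2$-frieze;
\item[$(ii)$] $GL=I+P$ for a symmetric matrix $L$ of type $[-2,2]$;
\item[$(iii)$] $X$ is skew-symmetric of rank $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{cramer} gives $(i)\Rightarrow(ii)$.

$(ii)\Rightarrow(iii)$. Lemma~\ref{transpose} gives $G=PG\T$. Hence $P^{-1}G=G\T=GP^{-1}$, and
\[
X\T=\sum_m G\T(-P)^{-m}=P^{-1}X=-X.
\]
Moreover $XL=\sum_m(-P)^m(I+P)=0$. This is a recurrence of order four for the columns of $X$, solvable in both directions, so the rank is at most $4$. It equals $4$ because $X$ contains a unitriangular $4\times4$ block.

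$(iii)\Rightarrow(i)$. The diagonal of $X$ is zero, so $X$ defines an alternating form on the space of finitely supported sequences. The quotient by its radical is a symplectic space of dimension $4$. Consequently
\begin{equation}\label{gram}
X_{i,j}=\omega(V_i,V_j)
\end{equation}
for a sequence $(V_i)$ spanning $K^4$, unique up to $\Sp_4$. We now check the three conditions on all adjacent minors of $X$.

The $5\times5$ minors vanish, since the rank is $4$.

Let $\alpha$ and $\beta$ be sets of four consecutive indices. By \eqref{pf4}, $\det X_{\alpha,\beta}=\Pf X_{\alpha,\alpha}\Pf X_{\beta,\beta}$. Each Pfaffian equals $-1$, because $X_{i,i+1}=0$ and $X_{i,i+2}=1$. So the minor equals $1$.

Let $M$ be the $3\times3$ block centered at $X_{i,j}$. The Gram matrix of the six vectors $V_{i-1},V_i,V_{i+1}$, $V_{j-1},V_j,V_{j+1}$ is singular. By \eqref{pf6} its Pfaffian is $X_{i,j}-\det M$. Hence $\det M=X_{i,j}$.
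\end{proof}

We shall use two facts about extreme diagonals. First, if $GL=I+P$, with $L$ of type $[-2,2]$ and $G$ supported in $[2,n-2]$, then $G$ has type $[2,n-2]$: compare the diagonals $0$ and $n$. Second, \emph{each of these two factors determines the other}. Indeed, the product of a nonzero band matrix $A$ and a matrix of some type $[p,q]$, in either order, is nonzero, because an extreme nonzero diagonal of $A$ reappears in it.

\subsection{Proof of Theorem \ref{eq}}\label{eqproof}

Equation \eqref{rec} reads $LV=0$, where $L=L(a,b)$ and $V$ is a column of scalars. Suppose that $a,b$ come from a tame frieze. They are $n$-periodic by Theorem~\ref{glide}, and every solution satisfies $(I+P)V=GLV=0$. So the equation is superperiodic. The map is injective because $L$ determines $G$.

Conversely, let \eqref{rec} be superperiodic. As in \cite{Kri}, we divide $I+P$ by $L$. From row $i$ of $I+P$, subtract multiples of the rows $i+n-2,\dots,i+2$ of $L$, in this order, so as to clear the positions $i+n,\dots,i+4$. This gives
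\[
I+P=GL+R,
\]
with $G$ supported in $[2,n-2]$ and $R$ in $[0,3]$. The matrix $R$ annihilates every solution of $LV=0$. Any four consecutive values of a solution can be prescribed, so $R=0$. By Proposition~\ref{tfae}, $G$ is the black matrix of a tame frieze. The equation of this frieze is the given one, because $G$ determines $L$.\qed

\subsection{Proof of Theorem \ref{sl}}\label{slproof}

Part (1) was proved in Section~\ref{converse}. For the others we need a version of Lemma~\ref{cramer} in arbitrary order. It is a matrix form of results of \cite{MGOST,Kri}, and we include the proof.

\begin{lem}\label{general}
Let $A$ have type $[p,q]$, where $p<q$ and $k=n-(q-p)\ge1$. Then $A$ is a tame $\SL_k$-frieze if and only if $AB=I+(-1)^kP$ for some $B$ supported in $[-p,k-p]$. In that case $B_{j+p-k,j}=(-1)^k$ and $B_{j+p,j}=1$ for all $j$.
\end{lem}

\begin{proof}
Fix $j$ and put $r_i=(A_{i,j+p-k},\dots,A_{i,j+p})$. As before, $r_j=(0,\dots,0,1)$, $r_{j-n}=(1,0,\dots,0)$, and $r_i=0$ for $i>j$ and for $i<j-n$. The row $r_i$ lies in the strip exactly when $j-n<i<j$. Column $j$ of the identity therefore asks for a vector
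\begin{equation}\label{relation}
\ell=((-1)^k,*,\dots,*,1)\T\quad\text{such that}\quad r_i\ell=0\ \text{ for }\ j-n<i<j.
\end{equation}
If $A$ is a tame $\SL_k$-frieze, these rows lie in the span of the last $k$ of them, whose signed maximal minors form such a vector.

Conversely, the relations \eqref{relation} make the adjacent minors of order $k+1$ in the strip vanish. They also show that an adjacent minor of order $k$ is unchanged when it is moved by one column within the strip. In its leftmost position the block is unitriangular, so the minor equals $1$.
\end{proof}

(2) The black matrix of a tame symplectic $2$-frieze is glide invariant by Theorem~\ref{glide}. Conversely, let $G$ be a tame $\SL_4$-frieze of type $[2,n-2]$ with $G=PG\T$. Lemma~\ref{general} gives $GL=I+P$ with $L$ of type $[-2,2]$. In the proof of $(ii)\Rightarrow(iii)$ of Proposition~\ref{tfae}, the symmetry of $L$ served only to obtain $G=PG\T$. So $(iii)$ holds, and hence so does $(i)$.

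(3) The map $A\mapsto\bar A$, where $\bar A_{i,j}=(-1)^{j-i}A_{i,j}$, is an involution that preserves products and sends $P$ to $(-1)^nP$. The arrays of width $3$ that are symmetric about their middle row are the matrices $\bar L$, with $L$ symmetric of type $[-2,2]$. Apply Lemma~\ref{general} with $k=w+1=n-4$. It shows that $\bar L$ is a tame $\SL_{w+1}$-frieze if and only if $LH=I+P$ for some $H$ supported in $[2,n-2]$. After transposing and multiplying by $P$, this equation becomes $GL=I+P$ with $G=PH\T$. By Proposition~\ref{tfae}, and since each factor determines the other, $G\mapsto\bar L$ is the required bijection.\qed

\section{The moduli space of Legendrian polygons}\label{legendre}

We prove Theorem~\ref{gon}. The normalization below is that of \cite{CoOv}, and the use of \eqref{gram} to attach a frieze to a polygon comes from \cite[Section~5]{MG}.

\subsection{Normalized sequences}

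Call a sequence $(V_i)$ in $\C^4$ \emph{normalized} if, for all $i$,
\[
V_{i+n}=-V_i,\qquad \omega(V_i,V_{i+1})=0,\qquad \omega(V_i,V_{i+2})=1.
\]
Its Gram matrix vanishes for $j-i\equiv0,\pm1\pmod n$ and equals $1$ for $j-i=2$ and $j-i=n-2$. It is thus the antiperiodic extension of a matrix of type $[2,n-2]$. It is skew-symmetric of rank $4$, so it defines a tame frieze by Proposition~\ref{tfae}.

Conversely, the sequence attached to a tame frieze by \eqref{gram} is normalized. Here $V_{i+n}=-V_i$ holds because $X_{i+n,j}=-X_{i,j}$ and the $V_j$ span $\C^4$. So tame friezes correspond bijectively to normalized sequences modulo $\Sp_4$.

\subsection{Lifting a polygon}

A normalized sequence projects to a generic Legendrian $n$-gon. Conversely, take any antiperiodic lift $(U_i)$ of such a polygon, and put $\gamma_i=\omega(U_i,U_{i+2})\ne0$. The normalized lifts are the sequences $V_i=\lambda_iU_i$ with
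\[
\lambda_i\lambda_{i+2}\gamma_i=1,\qquad i\in\Z/n\Z.
\]
For odd $n$, the steps $i\mapsto i+2$ form a single cycle of odd length. So $\lambda_0$ determines all the $\lambda_i$, and closing the cycle prescribes a nonzero value of $\lambda_0^2$. There are therefore exactly two normalized lifts, $V$ and $-V$. Since $-I\in\Sp_4$, we obtain a map from polygons onto tame friezes whose fibers are the $\mathrm{P}\Sp_4$-orbits.

This map is regular. Indeed, $X_{i,j}=\lambda_i\lambda_j\,\omega(U_i,U_j)$, and choosing $r\ge0$ with $j\equiv i+4r+2\pmod n$ gives
\[
\lambda_i\lambda_j=\frac{\gamma_{i+2}\gamma_{i+6}\cdots\gamma_{i+4r-2}}{\gamma_i\gamma_{i+4}\cdots\gamma_{i+4r}}.
\]
It also has a regular section. The basis $(e_1,e_2,e_3,e_4+a_3e_3)$ has Gram matrix $(X_{i,j})_{0\le i,j\le3}$, so we may take it as $(V_0,\dots,V_3)$. The other $V_i$ are given by \eqref{rec}, since $XL=0$, and are polynomial in the entries of the frieze. Hence the variety of tame friezes is the quotient of the space of polygons by $\mathrm{P}\Sp_4$.\qed

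\section{Further remarks}\label{further}

The argument also proves Coxeter's original glide symmetry. For a tame $\SL_2$-frieze of type $[1,n-1]$, the matrix $B$ of Lemma~\ref{general} has type $[-1,1]$. It is therefore automatically symmetric, and Lemma~\ref{transpose} applies. For an $\SL_4$-frieze, one more pair of diagonals of $B$ must agree. The condition on $3\times3$ minors supplies exactly this, and the proof of Theorem~\ref{glide} uses it only for the minors centered on the first row.

The ten explicit equations of the variety of friezes and its cluster structure \cite[Proposition~2.4 and Theorem~2.5]{MG} are separate results, which we neither use nor reprove.

\appendix
\section{Determinants and Pfaffians}\label{app}

Let $M$ be a $3\times3$ matrix, and let $\Delta_{r,s}$ be its minor on the rows $r,r+1$ and the columns $s,s+1$. The Desnanot--Jacobi identity in this size is
\begin{equation}\label{dj}
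\Delta_{1,1}\Delta_{2,2}-\Delta_{1,2}\Delta_{2,1}=M_{2,2}\det M.
\end{equation}

The Pfaffian of an alternating matrix $\Omega$ of even size is the signed sum, over the perfect matchings of the indices, of the products of the corresponding entries. In size $4$ it is $\Omega_{1,2}\Omega_{3,4}-\Omega_{1,3}\Omega_{2,4}+\Omega_{1,4}\Omega_{2,3}$. The standard formulas $\det\Omega=(\Pf\Omega)^2$ and $\Pf(U\T\Omega U)=\det U\,\Pf\Omega$ give, for square matrices $U$ and $W$,
\begin{equation}\label{pf4}
\det(U\T\Omega W)=\Pf(U\T\Omega U)\,\Pf(W\T\Omega W).
\end{equation}
The second identity we need is
\begin{equation}\label{pf6}
\Pf\begin{pmatrix}J&M\\-M\T&J\end{pmatrix}=M_{2,2}-\det M,
\qquad\text{where}\quad
J=\begin{pmatrix}0&0&1\\0&0&0\\-1&0&0\end{pmatrix}.
\end{equation}
Indeed, the matchings that pair $\{1,2,3\}$ with $\{4,5,6\}$ contribute $-\det M$. The only other matching that can contribute is $(13)(25)(46)$, and it gives $M_{2,2}$.

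\begin{thebibliography}{9}

\bibitem{BeRe} Bergeron F., Reutenauer C., $\SL_k$-tilings of the plane, \emph{Illinois J. Math.} \textbf{54} (2010), 263--300, arXiv:1002.1089.

\bibitem{CoOv} Conley C.H., Ovsienko V., Lagrangian configurations and symplectic cross-ratios, \emph{Math. Ann.} \textbf{375} (2019), 1105--1145, arXiv:1812.04271.

\bibitem{CoCo} Conway J.H., Coxeter H.S.M., Triangulated polygons and frieze patterns, \emph{Math. Gaz.} \textbf{57} (1973), 87--94, 175--183.

\bibitem{Cox} Coxeter H.S.M., Frieze patterns, \emph{Acta Arith.} \textbf{18} (1971), 297--310.

\bibitem{DoMu} Docampo R., Muller G., Juggler's friezes, arXiv:2208.09025.

\bibitem{Kel} Keller B., The periodicity conjecture for pairs of Dynkin diagrams, \emph{Ann. of Math.} \textbf{177} (2013), 111--170.

\bibitem{Kri} Krichever I., Commuting difference operators and the combinatorial Gale transform, \emph{Funct. Anal. Appl.} \textbf{49} (2015), 175--188, arXiv:1403.4629.

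\bibitem{MG} Morier-Genoud S., Symplectic frieze patterns, \emph{SIGMA} \textbf{15} (2019), 089, 36 pages, arXiv:1803.06001.

\bibitem{MGOST} Morier-Genoud S., Ovsienko V., Schwartz R.E., Tabachnikov S., Linear difference equations, frieze patterns, and the combinatorial Gale transform, \emph{Forum Math. Sigma} \textbf{2} (2014), e22, arXiv:1309.3880.

\end{thebibliography}

\end{document}
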